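# A short proof of the asymptotic theory of the generalized information criterion for geostatistical regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Huang and Ing (2014) gave conditions under which Akaike's information criterion (AIC) and the generalized information criterion (GIC) are asymptotically loss efficient or consistent in geostatistical regression. We give a short, self-contained proof of their main theorem, under weaker hypotheses. The proof uses one elementary Gaussian tail bound and a comparison of two models, and it needs no case analysis on the number or size of the correct models. The same argument gives their companion theorems on diverging penalties and misspecified covariances, with one substantive correction. When the smallest correct model grows, the penalty must outgrow the logarithm of its dimension. An example shows that the published consistency claims fail without this requirement.

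*Key words:* Akaike's information criterion, asymptotic loss efficiency, Kullback–Leibler loss, selection consistency, variable selection.

## 1. Introduction

Spatial data usually come with many possible explanatory variables, and a common way to choose among them is to minimize a penalized Gaussian likelihood. Examples are AIC [Akaike (1973)], BIC [Schwarz (1978)] and the GIC family containing both [Nishii (1984)]. The analysis is harder than in ordinary regression, because the covariance is re-estimated under each candidate model. If the sampling region stays bounded, these estimates need not even converge [Stein (1999)].

For independent errors, Shibata (1981), Li (1987) and Shao (1997) proved efficiency by showing, through a union bound, that the criterion and the loss are both close to the risk. Birgé and Massart (2001) developed a nonasymptotic theory, which Caron, Dedecker and Michel (2020) carried over to dependent Gaussian errors. Chang, Huang and Ing (2014), hereafter CHI, extended Shao's theory to geostatistical regression with an estimated and possibly misspecified covariance. Those authors later studied clustered data [Chang, Huang and Ing (2023)]. We know of no proof of the 2014 theorems other than the original one.

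The main theorem of CHI is their Theorem 3.1. Its proof applies the moment inequalities of Whittle (1960) to several remainders and expands the criterion separately for correct and incorrect models. It then distinguishes six cases, according to how many correct models there are and how large they are. The cases arise because the smallest correct model may have bounded risk, so that its loss does not concentrate.

We keep the union bound of the earlier work, but observe that *one model need not concentrate*. The selected model can be inefficient only if it differs from the best model. In that event at least one of the two has large risk, and both approximation errors are negligible on that scale. This gives the following.

1. Theorem 3.1 of CHI holds under a single summability condition that is weaker than each of their three alternatives. One of their five regularity conditions turns out to be redundant.
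2. The same proposition covers misspecified covariances, so no second expansion is needed.
3. The consistency claims in their Theorems 3.2(ii) and 4.2(ii) are false as printed. We prove them as printed when the smallest correct model has bounded dimension, and otherwise under a growth condition of sharp order.

Section 2 describes the models and criteria. Sections 3 and 4 treat correct and incorrect covariance models, with the four theorems numbered as in CHI. Section 5 gives counterexamples, and Section 6 concludes.

## 2. Models and criteria

### 2.1. Geostatistical regression models

At $n$ sites we observe the sum of a mean function, a centered Gaussian process and independent Gaussian measurement errors. We use only the resulting distribution,

$$
Z=\mu_0+e,\qquad e\sim N(0,\Sigma_0),
$$

where $\Sigma_0$ is positive definite. The design matrix $X$ is nonrandom and has full column rank. It consists of an intercept and $p_n\ge1$ regressors.

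A model is a set $\alpha\subseteq\{1,\dots,p_n\}$, of size $p(\alpha)$. Its design matrix $X(\alpha)$ includes the intercept and has $k_\alpha=p(\alpha)+1$ columns. The covariance is modeled by positive definite matrices $\Sigma(\theta)$, $\theta\in\Theta$.

Let $\mathcal A$ be the family of candidate models. Let $\mathcal A^0$ consist of the correct candidates, that is, those that represent the mean function exactly, and put $\mathcal W=\mathcal A\setminus\mathcal A^0$. For $\alpha\in\mathcal A^0$, the vector $\mu_0$ lies in the column space of $X(\alpha)$. If $\mathcal A^0\ne\varnothing$, then $\alpha^0$ denotes a member of smallest size.

All these objects may depend on $n$, and limits are taken as $n\to\infty$. Empty sums are zero, and conditions over an empty family are vacuous.

### 2.2. Generalized information criterion

The generalized least squares fit is $\hat\mu(\alpha;\theta)=M(\alpha;\theta)Z$, where

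$$
M(\alpha;\theta)=X(\alpha)\{X(\alpha)'\Sigma^{-1}(\theta)X(\alpha)\}^{-1}X(\alpha)'\Sigma^{-1}(\theta).
$$

The profile log-likelihood $\ell(\alpha;\theta)$ is given by

$$
-2\ell(\alpha;\theta)=n\log(2\pi)+\log\det\Sigma(\theta)+\|\Sigma^{-1/2}(\theta)\{Z-\hat\mu(\alpha;\theta)\}\|^2 .
$$

Let $\hat\theta(\alpha)\in\Theta$ maximize it. GIC selects a minimizer $\hat\alpha_{\tau_n}$ over $\mathcal A$ of

$$
\Gamma_{\tau_n}(\alpha)=-2\ell(\alpha;\hat\theta(\alpha))+\tau_np(\alpha).
$$

AIC has $\tau_n=2$, and BIC has $\tau_n=\log n$.

## 3. Selection under a correct covariance model

The Kullback–Leibler loss of a fitted model is

$$
L(\alpha;\theta)=L_0(\theta)+\tfrac12\|\Sigma^{-1/2}(\theta)\{\hat\mu(\alpha;\theta)-\mu_0\}\|^2,
$$

where

$$
L_0(\theta)=\tfrac12\{\log\det\Sigma(\theta)-\log\det\Sigma_0+\operatorname{tr}(\Sigma_0\Sigma^{-1}(\theta))-n\}\ge0 .
$$

Write $R(\alpha;\theta)=\mathrm EL(\alpha;\theta)$ and $\hat L(\alpha)=L(\alpha;\hat\theta(\alpha))$. Let $\theta_0$ minimize $L_0$, so that $\hat L(\alpha)\ge L_0(\theta_0)$ for every $\alpha$. The covariance model is *correct* if $\Sigma(\theta_0)=\Sigma_0$. We assume this only where it is stated, so that the preparatory results also serve in Section 4.

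A selector $\hat\alpha$ is *consistent* if $P(\hat\alpha=\alpha^0)\to1$. It is *asymptotically loss efficient* if $\hat L(\hat\alpha)/\min_{\alpha\in\mathcal A}\hat L(\alpha)\to1$ in probability.

The conditions of CHI involve nonrandom points $\theta_\alpha\in\Theta$ for $\alpha\in\mathcal W$. We set $\theta_\alpha=\theta_0$ for $\alpha\in\mathcal A^0$, and define for every candidate

$$
r_\alpha=2\{R(\alpha;\theta_\alpha)-L_0(\theta_0)\},\qquad
T_\alpha=\operatorname{tr}\big[(ee'-\Sigma_0)\{\Sigma^{-1}(\theta_\alpha)-\Sigma^{-1}(\theta_0)\}\big].
$$

In this notation the conditions read as follows.

**(C1)** There is a constant $K\ge1$ such that, for large $n$ and all $\theta\in\Theta$, the eigenvalues of $\Sigma^{-1/2}(\theta)\Sigma_0\Sigma^{-1/2}(\theta)$ are at most $K$.

**(C2)** Both $\ell(\alpha;\hat\theta(\alpha))-\ell(\alpha;\theta_\alpha)$ and $\hat L(\alpha)-L(\alpha;\theta_\alpha)$ are $o_p(r_\alpha)$ uniformly on $\mathcal W$, and $O_p(1)$ uniformly on $\mathcal A^0$.

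**(C3)** $\sum_{\alpha\in\mathcal W}r_\alpha^{-q}\to0$ for some $q>0$.

**(C4)** $\operatorname{tr}[\Sigma_0\{\Sigma_0^{-1}-\Sigma^{-1}(\theta_\alpha)\}M(\alpha;\theta_\alpha)]=o(r_\alpha)$ uniformly on $\mathcal W$.

**(C5)** $T_\alpha=o_p(r_\alpha)$ uniformly on $\mathcal W$.

Our probabilistic tool is a weak form of a standard inequality [Laurent and Massart (2000), Bechar (2009)]. We include its proof.

**Lemma 3.1.** *Let $Y=y'Hy+a'y$, where $y\sim N(0,I)$ and $H$ is symmetric with eigenvalues in $[-K,K]$. If $\operatorname{var}Y\le4Kr$, then for $0<\varepsilon\le1$ and $x\ge0$,*

$$
P(|Y-\mathrm EY|\ge\varepsilon r+x)\le2\exp\{-\varepsilon x/(4K)\}.
$$

*Proof.* After a rotation, $H=\operatorname{diag}(h_i)$ and $\operatorname{var}Y=\sum_i(2h_i^2+a_i^2)$. Take $t=\pm\varepsilon/(4K)$, so that $|2th_i|\le1/2$. Since $-z-\log(1-z)\le z^2$ for $|z|\le1/2$,

$$
\log\mathrm E\exp\{t(Y-\mathrm EY)\}=\sum_i\Big\{-th_i-\tfrac12\log(1-2th_i)+\frac{t^2a_i^2}{2(1-2th_i)}\Big\}\le t^2\operatorname{var}Y\le|t|\varepsilon r .
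$$

Apply Markov's inequality for each sign of $t$. ∎

We next write the loss and the criterion in whitened coordinates. Let $W_\alpha=\Sigma^{-1/2}(\theta_\alpha)$, and let $P_\alpha$ be the orthogonal projector onto the column space of $W_\alpha X(\alpha)$. Put

$$
u_\alpha=W_\alpha e,\qquad b_\alpha=(I-P_\alpha)W_\alpha\mu_0,\qquad Q_\alpha=\|P_\alpha u_\alpha\|^2,
$$

$$
D_\alpha=2\{L_0(\theta_\alpha)-L_0(\theta_0)\}+\|b_\alpha\|^2\ \ge\ \|b_\alpha\|^2 .
$$

At $\theta_\alpha$, the whitened estimation error is $P_\alpha u_\alpha-b_\alpha$, and the whitened residual is $b_\alpha+(I-P_\alpha)u_\alpha$. Taking squared norms gives

$$
\begin{aligned}
2\{L(\alpha;\theta_\alpha)-L_0(\theta_0)\}&=D_\alpha+Q_\alpha,\\
-2\ell(\alpha;\theta_\alpha)-\nu&=D_\alpha-(Q_\alpha-2b_\alpha'u_\alpha)+T_\alpha,
\end{aligned}
$$

where $\nu=n\log(2\pi)+\log\det\Sigma(\theta_0)+e'\Sigma^{-1}(\theta_0)e$ does not depend on $\alpha$. In particular, $r_\alpha=D_\alpha+\mathrm EQ_\alpha$. By (C2) and (C5),

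$$
\begin{aligned}
\Lambda_\alpha&:=2\{\hat L(\alpha)-L_0(\theta_0)\}=D_\alpha+Q_\alpha+\xi_\alpha,\\
G_\alpha&:=\Gamma_{\tau_n}(\alpha)+\tau_n-\nu=D_\alpha-(Q_\alpha-2b_\alpha'u_\alpha)+\tau_nk_\alpha+\zeta_\alpha,
\end{aligned}
\tag{3.1}
$$

where $\xi_\alpha$ and $\zeta_\alpha$ are uniformly $o_p(r_\alpha)$ on $\mathcal W$ and uniformly $O_p(1)$ on $\mathcal A^0$. Minimizing the loss or the criterion is the same as minimizing $\Lambda_\alpha$ or $G_\alpha$, respectively. For a correct model, $b_\alpha$, $D_\alpha$ and $T_\alpha$ all vanish.

Let $V_\alpha=\operatorname{var}(u_\alpha)$ and write $u_\alpha=V_\alpha^{1/2}y$. Then $Q_\alpha=y'Hy$ with $H=V_\alpha^{1/2}P_\alpha V_\alpha^{1/2}$. This matrix has rank $k_\alpha$, and by (C1) its eigenvalues lie in $[0,K]$. Hence

$$
\mathrm EQ_\alpha\le Kk_\alpha,\qquad
\operatorname{var}Q_\alpha\le\operatorname{var}(Q_\alpha-2b_\alpha'u_\alpha)\le2K\,\mathrm EQ_\alpha+4K\|b_\alpha\|^2\le4Kr_\alpha .
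\tag{3.2}
$$

The following proposition is the core of the paper. It exempts one model, $\gamma$, from the summability requirement.

**Proposition 3.1.** *Assume (C1), (C2) and (C5). Let $\mathcal B\subseteq\mathcal A$ and $\gamma\in\mathcal B$ be nonrandom. Put $\rho=\min_{\alpha\in\mathcal B\setminus\{\gamma\}}r_\alpha$ and $s_\alpha=\max(r_\alpha,\rho)$. Suppose that*

$$
\sum_{\alpha\in\mathcal B\setminus\{\gamma\}}r_\alpha^{-q}\to0\quad\text{for some }q>0,
\tag{3.3}
$$

$$
\tau_nk_\alpha-2\mathrm EQ_\alpha=o(s_\alpha)\quad\text{uniformly on }\mathcal B .
\tag{3.4}
$$

*Let $\hat\alpha$ and $\alpha^*$ minimize $\Gamma_{\tau_n}$ and $\hat L$, respectively, over $\mathcal B$. Then $\hat L(\hat\alpha)/\hat L(\alpha^*)\to1$ in probability. If also $r_\gamma=o(\rho)$, then with probability tending to one, $\gamma$ is the unique minimizer of both.*

*Proof.* We may ignore those $n$ for which $\mathcal B=\{\gamma\}$. By (3.3), $\rho\to\infty$, so the remainders in (3.1) are uniformly $o_p(s_\alpha)$. Also $\sum_{\alpha\in\mathcal B}s_\alpha^{-q}\to0$, because this sum is at most twice the sum in (3.3).

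By (3.2), Lemma 3.1 applies to $Q_\alpha$ and to $Q_\alpha-2b_\alpha'u_\alpha$, with $r=s_\alpha$ and $x=\varepsilon s_\alpha$. The probability that either variable is at least $2\varepsilon s_\alpha$ from its mean, for some $\alpha\in\mathcal B$, is therefore at most

$$
4\sum_{\alpha\in\mathcal B}\exp\{-\varepsilon^2s_\alpha/(4K)\}\le C(\varepsilon,K,q)\sum_{\alpha\in\mathcal B}s_\alpha^{-q}\to0 .
$$

Replacing the two variables by their means in (3.1), and using (3.4), we obtain

$$
|\Lambda_\alpha-r_\alpha|\le\delta s_\alpha,\qquad |G_\alpha-r_\alpha|\le\delta s_\alpha\qquad\text{for all }\alpha\in\mathcal B,
\tag{3.5}
$$

with a single $\delta=o_p(1)$.

Suppose that $\delta<1$ and $\hat\alpha\ne\alpha^*$, and let $s=\max(r_{\hat\alpha},r_{\alpha^*})$. At least one of the two models is not $\gamma$. Thus $s\ge\rho$, and $s_{\hat\alpha},s_{\alpha^*}\le s$. By (3.5),

$$
\Lambda_{\hat\alpha}\le G_{\hat\alpha}+2\delta s\le G_{\alpha^*}+2\delta s\le\Lambda_{\alpha^*}+4\delta s,
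\qquad
\Lambda_{\hat\alpha}=\max(\Lambda_{\hat\alpha},\Lambda_{\alpha^*})\ge(1-\delta)s .
$$

It follows that

$$
0\le1-\frac{\hat L(\alpha^*)}{\hat L(\hat\alpha)}=\frac{\Lambda_{\hat\alpha}-\Lambda_{\alpha^*}}{\Lambda_{\hat\alpha}+2L_0(\theta_0)}\le\frac{4\delta}{1-\delta}.
$$

This bound is trivial when $\hat\alpha=\alpha^*$, so the first claim holds.

If $r_\gamma=o(\rho)$, then (3.5) shows that $G_\gamma$ and $\Lambda_\gamma$ are $o_p(\rho)$, while every other $G_\alpha$ and $\Lambda_\alpha$ is at least $(1-\delta)\rho$. This gives the second claim. ∎

The main theorem follows at once.

**Theorem 3.1.** *Let the covariance model be correct, and assume (C1)–(C5). Suppose that*

$$
\sum_{\alpha\in\mathcal A^0\setminus\{\alpha^0\}}p(\alpha)^{-m}\to0\quad\text{for some }m>0 .
\tag{3.6}
$$

*Then $\hat\alpha_2$ is asymptotically loss efficient. If moreover $\mathcal A^0\ne\varnothing$ and $p(\alpha^0)$ is bounded, then $\hat\alpha_2$ is consistent.*

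*Proof.* Apply Proposition 3.1 with $\mathcal B=\mathcal A$ and $\gamma=\alpha^0$, taking any $\gamma$ if $\mathcal A^0$ is empty.

On $\mathcal A^0$ we have $V_\alpha=I$, so $r_\alpha=\mathrm EQ_\alpha=k_\alpha$. Hence (C3) and (3.6) give (3.3), with exponent $\max(q,m)$.

The left side of (3.4) is $2(k_\alpha-\mathrm EQ_\alpha)$, which vanishes on $\mathcal A^0$. On $\mathcal W$ it is twice the trace in (C4), because $\operatorname{tr}M(\alpha;\theta_\alpha)=k_\alpha$ and $\Sigma^{-1}(\theta_\alpha)M(\alpha;\theta_\alpha)=W_\alpha P_\alpha W_\alpha$. So (3.4) holds.

Finally, if $p(\alpha^0)$ is bounded, then $r_\gamma=O(1)=o(\rho)$. ∎

**Remark 3.1.** Theorem 3.1 of CHI assumes one of

$$
|\mathcal A^0|\le1,\qquad
\sum_{\alpha\in\mathcal A^0}p(\alpha)^{-m}\to0,\qquad
\sum_{\alpha\in\mathcal A^0\setminus\{\alpha^0\}}\{p(\alpha)-p(\alpha^0)\}^{-m}\to0 .
$$

Each of these implies (3.6). Thus every assertion in both parts of their theorem is contained in the one above.

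**Remark 3.2.** For a correct covariance model, (C5) follows from (C1) and (C3). To see this, let $\lambda_i\in(0,K]$ be the eigenvalues of $V_\alpha$. Then $T_\alpha$ is a centered quadratic form in $\Sigma_0^{-1/2}e$ with eigenvalues $\lambda_i-1$. For $0<\lambda\le K$,

$$
\lambda-1-\log\lambda=\int_1^\lambda\frac{z-1}{z}\,dz\ge\frac{(\lambda-1)^2}{2K}.
$$

Since $2L_0(\theta_\alpha)=\sum_i(\lambda_i-1-\log\lambda_i)$, we get $\operatorname{var}T_\alpha=2\sum_i(\lambda_i-1)^2\le8KL_0(\theta_\alpha)\le4Kr_\alpha$. Lemma 3.1 and a union bound over $\mathcal W$ now give (C5).

We turn to general penalties that are small compared with the risk of every incorrect model:

$$
\tau_np_n=o(r_\alpha)\quad\text{uniformly on }\mathcal W .
\tag{3.7}
$$

From now on, $\alpha^*$ minimizes $\hat L$ over all of $\mathcal A$.

**Proposition 3.2.** *Assume (C1)–(C3), (C5) and (3.7), with $\tau_n\ge1$. If $|\mathcal A^0|\le1$, then $\hat\alpha_{\tau_n}$ is asymptotically loss efficient. If $\mathcal A^0\ne\varnothing$, then $P(\hat\alpha_{\tau_n}\in\mathcal A^0,\ \alpha^*\in\mathcal A^0)\to1$.*

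*Proof.* Apply Proposition 3.1 with $\mathcal B=\mathcal W\cup\{\alpha^0\}$ and $\gamma=\alpha^0$. If $\mathcal A^0$ is empty, take $\mathcal B=\mathcal W$ and any $\gamma$. Condition (C3) gives (3.3). By (3.2) and (3.7),

$$
\tau_nk_\alpha+2\mathrm EQ_\alpha\le(\tau_n+2K)(p_n+1)=o(\rho).
$$

This gives (3.4), and also $r_{\alpha^0}=\mathrm EQ_{\alpha^0}=o(\rho)$ when $\alpha^0$ exists. The first claim follows because $\mathcal B=\mathcal A$ when $|\mathcal A^0|\le1$. The second follows because, with probability tending to one, $\alpha^0$ beats every member of $\mathcal W$ in both criterion and loss. ∎

To compare correct models with each other, we use the following property.

**(N)** Every correct candidate contains $\alpha^0$.

Since $X$ has full rank, (N) holds whenever the set of variables with nonzero coefficients is itself a candidate. CHI use it tacitly in the display preceding their Corollary 3.1. Remark 3.3 removes it when $p(\alpha^0)$ is bounded.

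**Theorem 3.2.** *Let the covariance model be correct. Assume (C1)–(C3), (C5) and (3.7), with $\tau_n\to\infty$.*

*(i) If $\mathcal A^0=\varnothing$, then $\hat\alpha_{\tau_n}$ is asymptotically loss efficient.*

*(ii) If $\mathcal A^0\ne\varnothing$ and (N) holds, then $\hat\alpha_{\tau_n}$ is consistent, provided that*

$$
\sum_{\alpha\in\mathcal A^0\setminus\{\alpha^0\}}p(\alpha)^{-m}=O(1)\quad\text{for some }m>0,
\tag{3.8}
$$

$$
\tau_n/\log\{p(\alpha^0)+2\}\to\infty .
\tag{3.9}
$$

*Proof.* Proposition 3.2 gives (i), and reduces (ii) to a comparison within $\mathcal A^0$. Put $d_\alpha=p(\alpha)-p(\alpha^0)$ and $\Delta_\alpha=Q_\alpha-Q_{\alpha^0}$. By (3.1), uniformly on $\mathcal A^0$,

$$
G_\alpha-G_{\alpha^0}=\tau_nd_\alpha-\Delta_\alpha+O_p(1).
\tag{3.10}
$$

All correct models share the same $u_\alpha$. By (N), $P_\alpha-P_{\alpha^0}$ is a projector of rank $d_\alpha$. As in (3.2), it follows that $\Delta_\alpha\ge0$, $\mathrm E\Delta_\alpha\le Kd_\alpha$ and $\operatorname{var}\Delta_\alpha\le2K^2d_\alpha$.

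Following Birgé and Massart (2001), take weights $w_\alpha\ge0$ with $\sum_{\alpha\in\mathcal A^0\setminus\{\alpha^0\}}\exp(-w_\alpha)=O(1)$. Lemma 3.1 with $\varepsilon=1$ and $r=Kd_\alpha$ gives, for $z\ge0$,

$$
P\{\Delta_\alpha\ge2Kd_\alpha+4K(w_\alpha+z)\}\le2\exp(-w_\alpha-z).
$$

Summing over $\alpha$, we find that uniformly on $\mathcal A^0\setminus\{\alpha^0\}$,

$$
0\le\Delta_\alpha\le2Kd_\alpha+4Kw_\alpha+O_p(1).
\tag{3.11}
$$

By (3.8) we may take $w_\alpha=m\log p(\alpha)$. Since $d_\alpha\ge1$, we have $p(\alpha)\le\{p(\alpha^0)+2\}^{d_\alpha}$. Therefore

$$
G_\alpha-G_{\alpha^0}\ge d_\alpha\big[\tau_n-2K-4Km\log\{p(\alpha^0)+2\}\big]-O_p(1).
$$

By (3.9), the right side tends to infinity in probability, uniformly on $\mathcal A^0\setminus\{\alpha^0\}$. ∎

**Remark 3.3.** Condition (3.9) does not appear in CHI, and Example 5.1 shows that it cannot be omitted. It is automatic when $p(\alpha^0)$ is bounded.

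In the bounded case, (N) may also be replaced by uniqueness of $\alpha^0$. Indeed, $Q_{\alpha^0}=O_p(1)$ and $k_\alpha=d_\alpha+O(1)$. Applying Lemma 3.1 to $Q_\alpha$ with $r=Kk_\alpha$ then gives (3.11), with lower bound $-O_p(1)$ in place of $0$. This suffices both above and in Theorem 4.2.

## 4. Selection under an incorrect covariance model

We now allow $\Sigma(\theta_0)\ne\Sigma_0$. Here CHI replace (C4) by the following condition, which is (3.7) for AIC.

**(C4′)** $p_n=o(r_\alpha)$ uniformly on $\mathcal W$.

**Theorem 4.1.** *Assume (C1)–(C3), (C4′) and (C5).*

*(i) If $|\mathcal A^0|\le1$, then $\hat\alpha_2$ is asymptotically loss efficient, and it is consistent when $|\mathcal A^0|=1$.*

*(ii) If $\mathcal A^0\ne\varnothing$ and $p_n=o(L_0(\theta_0))$, then $\hat\alpha_2$ is asymptotically loss efficient.*

*Proof.* Part (i) is Proposition 3.2.

For (ii), let $\bar Q$ be the squared norm of the projection of $\Sigma^{-1/2}(\theta_0)e$ onto the column space of $\Sigma^{-1/2}(\theta_0)X$. Then $Q_\alpha\le\bar Q$ for every correct $\alpha$, and $\mathrm E\bar Q\le K(p_n+1)$. By (3.1),

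$$
\max_{\alpha\in\mathcal A^0}\Lambda_\alpha=O_p(p_n)=o_p(L_0(\theta_0)).
$$

By Proposition 3.2, the selected model is correct with probability tending to one. Its loss is therefore $L_0(\theta_0)\{1+o_p(1)\}$, and no model has loss below $L_0(\theta_0)$. ∎

In part (ii), CHI also assume that $|\mathcal A^0|^q=o(L_0(\theta_0))$ for some $q>0$. The proof shows that this is unnecessary.

**Theorem 4.2.** *Assume (C1)–(C3), (C5) and (3.7), with $\tau_n\to\infty$.*

*(i) If $\mathcal A^0=\varnothing$, then $\hat\alpha_{\tau_n}$ is asymptotically loss efficient.*

*(ii) Let $\mathcal A^0\ne\varnothing$. Then $\hat\alpha_{\tau_n}$ is consistent under (N), (3.8) and (3.9). It is asymptotically loss efficient under either of the following conditions:*

- *(a) $p_n=o(L_0(\theta_0))$;*
- *(b) (N) holds and $\log(2|\mathcal A^0|)=o(L_0(\theta_0))$.*

*Proof.* The proof of Theorem 3.2 never used correctness of the covariance model, so it gives (i) and the consistency claim. The proof of Theorem 4.1(ii) gives efficiency under (a).

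Assume (b), and write $\hat\alpha=\hat\alpha_{\tau_n}$. By Proposition 3.2, we may work on the event that $\hat\alpha$ and $\alpha^*$ are both correct. Since $G_{\hat\alpha}\le G_{\alpha^0}$, (3.10) gives $\tau_nd_{\hat\alpha}\le\Delta_{\hat\alpha}+O_p(1)$. Once $\tau_n\ge4K$, inserting this in (3.11) with $w_\alpha=\log|\mathcal A^0|$ gives $\Delta_{\hat\alpha}\le8K\log|\mathcal A^0|+O_p(1)$. Hence

$$
0\le\Lambda_{\hat\alpha}-\Lambda_{\alpha^*}=\Delta_{\hat\alpha}-\Delta_{\alpha^*}+O_p(1)\le8K\log|\mathcal A^0|+O_p(1)=o_p(L_0(\theta_0)).
$$

Dividing by $2\hat L(\alpha^*)\ge2L_0(\theta_0)$ finishes the proof. ∎

**Remark 4.1.** Theorem 4.2(ii) of CHI assumes $|\mathcal A^0|^q=o(L_0(\theta_0))$, which implies the growth condition in (b). Their proof also relies on an estimate obtained under (a) in their Theorem 4.1(ii). Our statement covers their efficiency claim under either (a) or (N), without (3.9). Example 5.2 shows that the claim can fail when neither holds.

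## 5. Examples

In both examples $\Theta=\{\theta_0\}$, so (C2) and (C5) hold trivially. Condition (C1) holds with $K=2$.

**Example 5.1 (Inconsistency of BIC).** Fix an integer $m\ge1$ and $c\in\{1,2\}$. Let $\Sigma=\Sigma(\theta_0)$ be any positive definite covariance matrix, and let $\Sigma_0=c\Sigma$. The covariance model is correct for $c=1$ and incorrect for $c=2$. Put

$$
a=\lfloor n^{2/(3m)}\rfloor,\qquad p_n=a+a^m,\qquad \tau_n=\log n .
$$

For large $n$, choose orthonormal vectors $v_1,\dots,v_{p_n}$ orthogonal to $\Sigma^{-1/2}\mathbf 1$. Take the regressors $x_j=\sqrt n\,\Sigma^{1/2}v_j$ and the mean $\mu_0=x_1+\dots+x_a$. The candidates are $\varnothing$, $\alpha^0=\{1,\dots,a\}$, and $\alpha^0\cup\{j\}$ for $a<j\le p_n$.

The only incorrect candidate has $r_\varnothing=na+c$, so (C3), (C4), (C4′) and (3.7) hold. Property (N) holds, and

$$
\sum_{\alpha\in\mathcal A^0}p(\alpha)^{-m}=a^{-m}+\{a/(a+1)\}^m\to1 .
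$$

For $c=2$ we have $L_0(\theta_0)=n(1-\log2)/2$, which is of larger order than both $p_n$ and $|\mathcal A^0|$. Thus all hypotheses of Theorem 3.2(ii) of CHI hold for $c=1$, and all those of their Theorem 4.2(ii) hold for $c=2$.

However,

$$
\Gamma_{\tau_n}(\alpha^0\cup\{j\})-\Gamma_{\tau_n}(\alpha^0)=\log n-cy_j^2,
$$

where the $y_j=c^{-1/2}v_j'\Sigma^{-1/2}e$ are independent standard normal variables. Since $a^m\sim n^{2/3}$ and $P(y_1^2>\log n)\sim\{2/(\pi n\log n)\}^{1/2}$,

$$
P(\hat\alpha_{\tau_n}=\alpha^0)\le\{1-P(y_1^2>\log n)\}^{a^m}\to0 .
$$

Here $\tau_n/\log\{p(\alpha^0)+2\}\to3m/2$, and $m$ is arbitrary. So (3.9) cannot be replaced by any universal constant lower bound on this ratio.

**Remark 5.1.** The argument of CHI expands the criterion on $\mathcal A^0$ with a remainder $o_p(\tau_np(\alpha))$. When $p(\alpha^0)\to\infty$, this can exceed the penalty gap $\tau_n$ between models of adjacent sizes. That BIC needs a heavier penalty when candidates are numerous is well known in ordinary regression [Chen and Chen (2008), Kim, Kwon and Choi (2012)].

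**Example 5.2 (Correct models that are not nested).** Let $a=\lfloor n/3\rfloor$, $p_n=2a+1$, $\mu_0=0$ and $\Sigma(\theta_0)=I$. Let $\Sigma_0$ be diagonal, with its first $a$ entries equal to $2$ and the rest equal to $1$. Take $x_j$ to be the $j$th coordinate vector. The only candidates are $\alpha^0=\{1,\dots,a\}$ and $\alpha^1=\{a+1,\dots,2a+1\}$.

Both candidates are correct, (3.8) holds, and $2L_0(\theta_0)=a(1-\log2)\to\infty$. In probability, $Q_{\alpha^0}/a\to2$ and $Q_{\alpha^1}/a\to1$. For any $\tau_n\ge0$, GIC therefore selects $\alpha^0$ with probability tending to one. Yet in probability,

$$
\hat L(\alpha^0)/\hat L(\alpha^1)\to(3-\log2)/(2-\log2)>1 .
$$

## 6. Summary and discussion

The main theorem of CHI follows from the identities (3.1), Lemma 3.1 and the comparison in Proposition 3.1. The identities are whitened versions of theirs, and the lemma and the union bound are classical. The simplification comes from measuring errors on the scale $\max(r_\alpha,\rho)$. On that scale, the single approximation (3.5) holds for correct and incorrect candidates alike, whether or not the smallest correct model grows.

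We have not revisited Section 5 of CHI, which verifies the regularity conditions for exponential covariance models. The number of regressors is fixed there, so our correction does not affect those results. Verifying (C2) for other covariance families, particularly on a fixed domain, is a separate problem that the present argument does not address.
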